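\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Reconstruction of a String from its Prefix-Suffix Compositions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
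\maketitle

\begin{abstract}
Polymer-based data storage leads to the problem of recovering a binary string from the multiset of compositions of its prefixes and suffixes. Ye and Elishco characterized the strings that this multiset determines up to reversal. We give a short, self-contained proof of their theorem. The multiset singles out certain positions, and we show that every choice of bits at these positions occurs in exactly one string with that multiset. The only operation needed is the reversal of a central substring.

From this we also deduce their construction of all uniquely reconstructible strings from Dyck and Catalan-Bertrand strings, and their description and enumeration of the strings with a given multiset. As an application, we show that a largest composition code of length $n$ has $\binom{n+1}{\lfloor (n+1)/2\rfloor}$ codewords, and that one such code can be decoded in linear time.
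\end{abstract}

\section{Introduction}
A synthetic polymer built from two monomers of different masses can store a binary string. To read it, a tandem mass spectrometer breaks copies of the polymer and weighs the fragments. In the usual model, the mass of a fragment reveals its composition, that is, its numbers of zeros and ones, but not the order of these bits.

Acharya \emph{et al.} \cite{ADMOP} studied reconstruction from the compositions of all substrings, and Pattabiraman, Gabrys and Milenkovic \cite{PGM} designed codes for that setting. The model in which only prefixes and suffixes are observed was introduced in \cite{GPM} for mixtures of strings. For a single string, Ye and Elishco \cite{YE} answered the following questions.\footnote{All statement numbers and comparisons refer to the arXiv version of \cite{YE}.}
\begin{itemize}
\item \emph{Question 1:} Which strings are not determined up to reversal by their prefix-suffix compositions?
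\item \emph{Question 2:} How can all the other strings be generated?
\item \emph{Question 3:} Which strings have the same prefix-suffix compositions as a given one, and how many are there?
\end{itemize}
Their main theorem answers Question 1. Consider the lengths $j\le n/2$ at which the prefix and the suffix of a length-$n$ string have different weights. Reconstruction up to reversal fails exactly when these lengths form two or more maximal intervals. Later, Yang and Chen \cite{YC} extended this criterion to several strings of equal weight, which gives a second proof.

Both proofs work with the sequence of prefix weights, written as a generating polynomial in \cite{YE} and as a cumulative weight function in \cite{YC}, and swap some of its entries with suffix weights. An arbitrary swap need not give a string. Ye and Elishco therefore classify the valid swaps, using a symmetry condition, a reduction to one interval, and inequalities at the ends of that interval \cite[Lemmas III.2, III.9 and III.10]{YE}. To count the resulting strings, they determine when two swaps have the same outcome \cite[Lemma V.5]{YE}. Yang and Chen use swaps to prove non-uniqueness, and prove uniqueness by a separate analysis organized by the weight at the midpoint.

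Our proof needs none of these steps. We call the left ends of the maximal intervals \emph{forks}, and we make two observations. First, the bit at a fork can be flipped by reversing the central substring that starts there; this keeps the compositions and all earlier bits. Second, two different strings with the same compositions differ at a fork, because $\{a+1,b\}=\{a,b+1\}$ forces $a=b$. So if there are $k$ forks, exactly $2^k$ strings have the given compositions, and the main theorem follows.

Several ingredients have earlier sources. Reading a string from both ends, with a choice to make only when the two ends have equal weight, is the idea of the backtracking algorithm of \cite{ADMOP} (see also \cite{PGM}). Our second observation adapts it to prefixes and suffixes, and the first shows that in this model no choice is ever wrong. A central reversal has the same effect as a combination of the swaps of \cite{YE}. A prefix with the same composition as a suffix is known as an abelian border, and the lattice paths in Section \ref{sec_unique} are a standard tool for such borders \cite{GRRS,BCH}.

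Section \ref{sec_pre} fixes the notation. Section \ref{sec_main} contains the whole proof of the main theorem. Sections \ref{sec_unique} and \ref{sec_equiv} deduce the answers of \cite{YE} to Questions 2 and 3. Section \ref{sec_code} gives the application to codes, and Section \ref{sec_end} concludes.

\section{Preliminaries}\label{sec_pre}
Let $\Sigma_2=\{0,1\}$. For a string $\bs=s_1\cdots s_n\in\Sigma_2^n$, we write $|\bs|$ for its length, $\wt(\bs)$ for its number of ones, and $\bs^*=s_n\cdots s_1$ for its reversal. For $0\le j\le n$, let $a_j(\bs)$ and $b_j(\bs)$ be the weights of its prefix and its suffix of length $j$. We omit $\bs$ when it is clear.

\begin{definition}
The compositions of the $n$ nonempty prefixes and the $n$ nonempty suffixes of $\bs$ form the multiset $\cM(\bs)$. We write $\bs\sim\bt$ if $\cM(\bs)=\cM(\bt)$, and put $E(\bs)=\{\bt:\bt\sim\bs\}$. The string $\bs$ is \emph{uniquely reconstructible up to reversal} if $E(\bs)=\{\bs,\bs^*\}$.
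\end{definition}

A composition records just a length and a weight. Hence $\bs\sim\bt$ if and only if, as unordered pairs,
\begin{equation}\label{eq_pairs}
\{a_j(\bs),b_j(\bs)\}=\{a_j(\bt),b_j(\bt)\}\qquad\text{for all }0\le j\le n.
\end{equation}

\begin{definition}
An index $j$ is \emph{balanced} in $\bs$ if $a_j=b_j$. A \emph{fork} of $\bs$ is an index $1\le j\le n/2$ such that $j-1$ is balanced and $j$ is not. The set of forks is denoted by $F(\bs)$.
\end{definition}

By \eqref{eq_pairs}, all strings in $E(\bs)$ have the same balanced indices, and therefore the same forks.

\section{Strings that are not determined up to reversal}\label{sec_main}
We begin with the two observations.

\begin{lemma}\label{lem_reverse}
If $\bx$ and $\by$ have the same length and the same weight, then $\bx\bu^*\by\sim\bx\bu\by$. More precisely, with $n=|\bx\bu\by|$, reversing $\bu$ exchanges $a_k$ and $b_k$ for $|\bx|<k<n-|\bx|$, and keeps both for all other $k$.
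\end{lemma}
\begin{IEEEproof}
For $k=|\bx|+i$ with $0<i<|\bu|$, we have $a_k=\wt(\bx)+a_i(\bu)$ and $b_k=\wt(\bx)+b_i(\bu)$, and reversing $\bu$ exchanges $a_i(\bu)$ and $b_i(\bu)$. Every other prefix or suffix contains all of $\bu$ or none of it.
\end{IEEEproof}

\begin{lemma}\label{lem_differ}
If $\bs\sim\bt$ and $\bs\ne\bt$, then $s_j\ne t_j$ for some fork $j$.
\end{lemma}
\begin{IEEEproof}
Write $\bs=\bx\bu\by$ and $\bt=\bx\bv\by$ with $|\bx|=|\by|$ as large as possible. Put $j=|\bx|+1$, $a=\wt(\bx)$ and $b=\wt(\by)$. The strings $\bu$ and $\bv$ are different and have equal weight, so their length is at least two, and $j\le n/2$. By maximality, they differ in the first or the last bit. Comparing sums in \eqref{eq_pairs} at length $j$ shows that the two end bits of $\bu$ have the same sum as those of $\bv$. So one of $\bu,\bv$ has the form $1\cdots0$ and the other $0\cdots1$. Thus $s_j\ne t_j$, and \eqref{eq_pairs} reads
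\[
\{a+1,b\}=\{a,b+1\}.
\]
This forces $a=b$. Hence $j-1$ is balanced and $j$ is not.
\end{IEEEproof}

\begin{theorem}\label{thm_main}
Let $\bs\in\Sigma_2^n$. Every assignment of bits to the positions in $F(\bs)$ occurs in exactly one string of $E(\bs)$. Consequently, $|E(\bs)|=2^{|F(\bs)|}$, and $\bs$ is uniquely reconstructible up to reversal if and only if it has at most one fork.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{lem_differ}, an assignment occurs at most once. To obtain it, start from $\bs$ and visit the forks from left to right. At a fork $j$, write the current string as $\bx\bu\by$ with $|\bx|=|\by|=j-1$. Then $\wt(\bx)=\wt(\by)$, and the two end bits of $\bu$ differ. If bit $j$ is not the assigned one, reverse $\bu$. This corrects bit $j$, keeps all earlier bits, and stays in $E(\bs)$ by Lemma \ref{lem_reverse}.

With two or more forks, $|E(\bs)|\ge4$. With no fork, $E(\bs)=\{\bs\}=\{\bs^*\}$. With one fork, some index is unbalanced, so $\bs\ne\bs^*$ and these are the two elements of $E(\bs)$.
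\end{IEEEproof}

\begin{example}
For $\bs=101010$, the pairs $(a_j,b_j)$ with $j=1,2,3$ are $(1,0),(1,1),(2,1)$, so $F(\bs)=\{1,3\}$. We may reverse the whole string, its two middle bits, or both. This gives $E(\bs)=\{101010,\,100110,\,011001,\,010101\}$, with the bits $11,10,01,00$ at the forks.
\end{example}

Ye and Elishco state the criterion in two forms, and it remains to match their notation. Let $D$ be the set of unbalanced indices in $\{1,\ldots,\lfloor n/2\rfloor\}$. Let $0=j_0<j_1<\cdots<j_\ell$ be the balanced indices that are at most $n/2$, and put
\[
j_{\ell+1}=n-j_\ell,\qquad I_{\bs}=\{i:\ 1\le i\le\ell+1,\ j_i-j_{i-1}\ge2\}.
\]
Every fork has the form $j_{i-1}+1$. For $i\le\ell$, this number is a fork exactly when it is less than $j_i$. For $i=\ell+1$, it is a fork exactly when it is at most $n/2$. Both conditions say that $j_i-j_{i-1}\ge2$, so
\begin{equation}\label{eq_forks}
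F(\bs)=\{j_{i-1}+1:\ i\in I_{\bs}\}.
\end{equation}
We obtain Theorems III.11 and IV.6 of \cite{YE}.

\begin{corollary}\label{cor_YE}
For $\bs\in\Sigma_2^n$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a string $\bt\ne\bs,\bs^*$ with $\cM(\bt)=\cM(\bs)$.
\item[(ii)] There is a nonempty interval $S=\{i_1,\ldots,i_2\}\subsetneq D$ such that $i_1-1$ and $i_2+1$ are balanced.
\item[(iii)] $|I_{\bs}|\ge2$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Each condition says that there are at least two forks. For (i) this is Theorem \ref{thm_main}, and for (iii) it is \eqref{eq_forks}. For (ii), note that the forks are the left ends of the maximal intervals of $D$. An interval as in (ii) is maximal and is not the only maximal interval. Conversely, if there are at least two, the leftmost satisfies (ii).
\end{IEEEproof}

\begin{remark}\label{rmk_alphabet}
The count and the criterion in Theorem \ref{thm_main} hold over every alphabet. Replace weights by vectors of letter counts, and let $e_\alpha$ be the vector of the letter $\alpha$. In Lemma \ref{lem_differ}, comparing sums shows that $\bu=\alpha\cdots\beta$ and $\bv=\beta\cdots\alpha$ with $\alpha\ne\beta$. Then $\{a+e_\alpha,b+e_\beta\}=\{a+e_\beta,b+e_\alpha\}$ again forces $a=b$. At a fork $j$, the pairs in \eqref{eq_pairs} at lengths $j-1$ and $j$ determine the two letters $\{s_j,s_{n+1-j}\}$, and these take the place of $0$ and $1$.
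\end{remark}

\section{Strings that are determined up to reversal}\label{sec_unique}
Let $\cU(n)$ consist of the strings in $\Sigma_2^n$ that are uniquely reconstructible up to reversal. To generate it, we cut a string at its balanced indices and identify the pieces.

A \emph{Catalan-Bertrand string} has more zeros than ones in every nonempty prefix. A \emph{Dyck string}, possibly empty, has equally many zeros and ones, and no prefix with more zeros than ones. For $\bu\in\Sigma_2^m$, let $\rho(\bu)$ be the subsequence of those bits $u_k$ with $k\le m/2$ and $u_k\ne u_{m+1-k}$. In this notation, the sets used in \cite{PGM,YE} are
\begin{align*}
\cS_R(m)&=\{\bu\in\Sigma_2^m:\ u_1=0,\ u_m=1,\ \rho(\bu)\text{ is Catalan-Bertrand}\} &&(m\ge2),\\
\cA(2h)&=\{\bu\in\Sigma_2^{2h}:\ u_1=u_{h+1}=1,\ u_h=u_{2h}=0,\ \rho(\bu)=1\bw0\text{ with }\bw\text{ Dyck}\} &&(h\ge2),\\
\cD(2h)&=\cA(2h)\cup\cA(2h)^* &&(h\ge2),
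\end{align*}
where a star on a set reverses each element. In addition, $\cS_R(m)=\Sigma_2^m$ for $m=0,1$, and $\cD(2)=\{00,11\}$.

\begin{lemma}\label{lem_pieces}
Let $\bu\in\Sigma_2^m$ and $h=\lfloor m/2\rfloor$.
\begin{enumerate}
\item[(i)] None of $1,\ldots,h$ is balanced in $\bu$ if and only if $\bu\in\cS_R(m)\cup\cS_R(m)^*$.
\item[(ii)] For $m=2h\ge2$, the set of balanced indices among $1,\ldots,h$ is $\{h\}$ if and only if $\bu\in\cD(m)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The cases $m\le1$ of (i) and $m=2$ of (ii) are immediate. Otherwise, view $a_k-b_k$, for $0\le k\le h$, as a walk from $0$ with steps $u_k-u_{m+1-k}\in\{-1,0,1\}$. The string $\rho(\bu)$ lists its nonzero steps, with $1$ for up and $0$ for down. The walk cannot change sign without visiting $0$, and reversing $\bu$ negates it. So it suffices to treat one sign in each part.

The walk is negative at $1,\ldots,h$ exactly when its first step is down and $\rho(\bu)$ is Catalan-Bertrand, that is, when $\bu\in\cS_R(m)$. It is positive at $1,\ldots,h-1$ and zero at $h$ exactly when its first step is up, its last step is down, and the steps between them lead from $1$ to $1$ without going below $1$. This says that $\bu\in\cA(m)$.
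\end{IEEEproof}

The next statement contains Corollary IV.14 and Theorem IV.16 of \cite{YE}.

\begin{theorem}\label{thm_factor}
Every $\bs\in\Sigma_2^n$ has exactly one factorization
\begin{equation}\label{eq_factor}
\bs=\bx_1\cdots\bx_\ell\,\bz\,\by_\ell\cdots\by_1,\qquad \ell\ge0,\quad |\bx_i|=|\by_i|\ge1,
\end{equation}
in which $\bx_i\by_i\in\cD(2|\bx_i|)$ for all $i$ and $\bz\in\cS_R(|\bz|)\cup\cS_R(|\bz|)^*$. Moreover, $\bs\in\cU(n)$ if and only if at most one of $\bx_1,\ldots,\bx_\ell,\bz$ has length two or more.
\end{theorem}
\begin{IEEEproof}
Take any factorization of the shape \eqref{eq_factor}, and put $p_i=|\bx_1\cdots\bx_i|$. The index $p_0=0$ is balanced. If $p_{i-1}$ is balanced and $1\le k\le|\bx_i|$, then $p_{i-1}+k$ is balanced in $\bs$ exactly when $k$ is balanced in $\bx_i\by_i$. The same holds for $p_\ell$ and $\bz$, with $k\le|\bz|/2$. Applying Lemma \ref{lem_pieces} to the pieces in turn, we see that the membership conditions hold exactly when $p_0,\ldots,p_\ell$ is the list of balanced indices up to $n/2$. This proves existence and uniqueness. The lengths of $\bx_1,\ldots,\bx_\ell,\bz$ are then the differences $j_i-j_{i-1}$, so the last claim is Corollary \ref{cor_YE}.
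\end{IEEEproof}

Since the factorization is unique, multiplying the numbers of choices for the pieces and summing over their allowed lengths gives the formula for $|\cU(n)|$ in \cite[Section IV]{YE}.

\section{Strings with a common multiset}\label{sec_equiv}
Theorem \ref{thm_main} already generates and counts $E(\bs)$. We now list its elements in the form used in \cite{YE}. Factor $\bs$ as in Theorem \ref{thm_factor}. For $A\subseteq I_{\bs}$, form $\bs_A$ by replacing $(\bx_i,\by_i)$ with $(\by_i^*,\bx_i^*)$ for each $i\in A$ with $i\le\ell$, and $\bz$ with $\bz^*$ if $\ell+1\in A$.

\begin{corollary}\label{cor_swap}
The map $A\mapsto\bs_A$ is a bijection from the subsets of $I_{\bs}$ to $E(\bs)$. The pair $(a_k,b_k)$ of $\bs_A$ is that of $\bs$ with its entries exchanged if $k$ or $n-k$ lies strictly between $j_{i-1}$ and $j_i$ for some $i\in A$. For all other $k$, it equals that of $\bs$.
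\end{corollary}
\begin{IEEEproof}
The replacement for $i\le\ell$ consists of two reversals as in Lemma \ref{lem_reverse}, with $|\bx|=j_{i-1}$ and $|\bx|=j_i$. The replacement for $i=\ell+1$ is one such reversal. Hence $\bs_A\in E(\bs)$. Since $a_k+b_{n-k}=b_k+a_{n-k}=\wt(\bs)$, we have
\begin{equation}\label{eq_sym}
a_k-b_k=a_{n-k}-b_{n-k},
\end{equation}
so an exchange at $j_i$ or $n-j_i$ has no effect. Lemma \ref{lem_reverse} now gives the stated pairs. The pair at the fork $j_{i-1}+1$ shows whether $i\in A$, so the map is injective. By Theorem \ref{thm_main} and \eqref{eq_forks}, both sets have $2^{|I_{\bs}|}$ elements.
\end{IEEEproof}

Thus the set $\mathrm{Swap}(\bs,A)$ of \cite{YE} is $\{\bs_A,\bs_{I_{\bs}\setminus A}\}$, and we have recovered \cite[Corollary V.8]{YE}. Next come \cite[Theorem V.10]{YE} and the threshold for unique reconstruction.

\begin{corollary}
The largest value of $|E(\bs)|$ for $\bs\in\Sigma_2^n$ is $2^{\lfloor(n+2)/4\rfloor}$. Moreover, $\cU(n)=\Sigma_2^n$ if and only if $n\le5$.
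\end{corollary}
\begin{IEEEproof}
No two forks are adjacent, so there are at most $\lceil\lfloor n/2\rfloor/2\rceil=\lfloor(n+2)/4\rfloor$ of them. To attain this number, let $(s_j,s_{n+1-j})$ be $(1,0)$ for odd $j\le n/2$ and $(0,1)$ for even $j\le n/2$. Then every odd $j\le n/2$ is a fork. Both claims follow from Theorem \ref{thm_main}.
\end{IEEEproof}

\section{Composition codes of maximum size}\label{sec_code}
A \emph{composition code} is a subset of $\Sigma_2^n$ with at most one string from each class $E(\bs)$. A known way to obtain one is to make prefixes and suffixes distinguishable by weight \cite{PGM,YE,Chen}, as in
\[
\cC(n)=\{\bs\in\Sigma_2^n:\ a_j\ge b_j\text{ for all }0\le j\le n\}.
\]
This is the code of \cite[Construction VI.2]{YE}, with $\cA(2)$ read as $\{00,11\}$. It appears there as a subcode of a largest code, and efficient decoding of largest codes is left open. We show that it is itself a largest code. To count it, we use the classical fact that exactly $\binom{N}{\lfloor N/2\rfloor}$ walks of $N$ steps $\pm1$ start at $0$ and never become negative (see, e.g., \cite{vL}).

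\begin{theorem}
The code $\cC(n)$ contains exactly one string from each class. It has $\binom{n+1}{\lfloor(n+1)/2\rfloor}$ codewords and can be decoded with $O(n)$ arithmetic operations.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq_sym}, only the inequalities with $j\le n/2$ matter. In this range, the walk $a_j-b_j$ leaves $0$ exactly at the forks, and it goes up at a fork $j$ exactly when $s_j=1$. So $\cC(n)$ consists of the strings with a $1$ at every fork, and Theorem \ref{thm_main} gives the first claim. To decode, take $a_j$ to be the larger weight at length $j$, and put $s_j=a_j-a_{j-1}$.

For the count, read the $n+1$ bits $1,\ s_1,\ 1-s_n,\ s_2,\ 1-s_{n-1},\ldots$ as a walk from $0$, with $1$ for up and $0$ for down. This is a bijection from $\Sigma_2^n$ to the walks of $n+1$ steps that begin upward. For $j\le n/2$, the height after $2j+1$ steps is $1+2(a_j-b_j)$. A walk can first become negative only after an odd number of steps. Hence $\cC(n)$ corresponds to the walks that never become negative.
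\end{IEEEproof}

\section{Conclusion}\label{sec_end}
The prefix-suffix compositions of a string leave one free bit at each fork, and these bits determine the rest. This yields the characterization of Ye and Elishco, their constructions and counts, and the size of a largest composition code. By Remark \ref{rmk_alphabet}, the characterization also holds over larger alphabets.

The argument concerns a single string, and it does not reprove the theorem of Yang and Chen for several strings of equal weight. A natural next question is whether that theorem has an equally short proof.

\end{document}
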